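\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\convp}{\xrightarrow{p}}
\newcommand{\convd}{\Rightarrow}
\DeclareMathOperator{\Var}{Var}
\title{A Short Proof of Asymptotic Normality of the Hill Estimator\\
in Linear Preferential Attachment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

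\begin{abstract}
We give a short proof of Wang's central limit theorem for the Hill
estimator in sequential linear preferential attachment. It covers every
number $m\ge1$ of edges per vertex, every offset $\delta>-m$ and the
full range of ranks in that theorem. When the graph is run in continuous
time, its jump times are independent of the graph. Subtracting a function
of these times from the linearized estimator leaves a martingale indexed
by the vertices. The subtracted term is, up to a negligible error, a sum
of iid variables. Both are asymptotically normal, and the theorem follows
by dividing their characteristic functions. The argument also explains
the factor $1+1/m$ in the limiting variance.
\end{abstract}

\section{Introduction}\label{sec:intro}
In a linear preferential attachment graph, each arriving vertex sends $m$
edges to earlier vertices, and a vertex of degree $d$ attracts them in
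proportion to $d+\delta$. The degrees follow a power law with
extreme-value index $\alpha=m/(2m+\delta)$ \citep[Chapter~8]{hofstad2017}.
This index is commonly estimated by applying the estimator of
\citet{hill1975} to the $k_n$ largest of the $n$ degrees, although these
are neither independent nor identically distributed.

\citet{wang2019} established consistency for $m=1$.
\citet{wang2026a} obtained the normal limit for all $m\ge1$ and
$\delta>-m$, with an explicit variance below the iid value $\alpha^2$.
That proof applies the martingale central limit theorem edge by edge.
Most of its work goes into the convergence of the predictable variance,
which requires bounds on transition operators, couplings of pairs of
degrees with independent processes, and smoothing of the test function.
\citet{wang2026b} builds on the resulting limits to study data-driven
thresholds.

\citet{athreya2008} embedded preferential attachment in independent
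pure-birth processes, following the method of \citet{athreya1968} for
urns. For branching processes, revealing whole life histories in order of
birth gives martingales that go back to \citet{nerman1981}; see
\citet{janson2018} and \citet{iksanov2024} for central limit theorems in
that setting. For balanced urns, the jump times of the embedding are known
to be independent of the jump chain \citep[see][]{chauvin2011}. Removing an
independent Gaussian term by dividing characteristic functions is a device
from de-Poissonization \citep{kesten1996,penrose2001}.

We combine these ideas to reprove the theorem of \citet{wang2026a}. Let
$S_n$ be the linearized Hill statistic. We construct $B_n$ from the jump
times alone so that
\begin{equation}\label{eq:key}
 S_n-B_n=M_n+o_P(1),\qquad S_n\text{ and }B_n\text{ are independent},
\end{equation}
where $M_n$ is a sum of martingale differences, one for each vertex. Both
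$B_n$ and the predictable variance of $M_n$ are sums of deterministic
functions of the vertex ages, and such sums reduce to iid sums. The limits
of $B_n$ and $M_n$ then determine that of $S_n$. No limiting covariance
between different vertices has to be found, and the test function is not
smoothed.

Some elementary steps are adapted from \citet{wang2026a}: the variance
bound in Lemma~\ref{lem:variance}, the linearization in
Lemma~\ref{lem:threshold}, the integral~\eqref{eq:integral} and the
inequality behind Corollary~\ref{cor:variance}. We prove each of them
here and assume no result of that paper.

Section~\ref{sec:model} gives the model and the theorem, and
Section~\ref{sec:proof} gives the proof. Section~\ref{sec:discussion}
comments on the variance and the hypotheses. Appendix~\ref{sec:tools}
states the classical facts that we use.

\section{Model and results}\label{sec:model}
\subsection{Sequential attachment}
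Let $m\ge1$ be an integer, let $\delta>-m$, and put
\[
 r=m+\delta>0,\qquad p=1+\frac rm>1,\qquad \alpha=\frac1p,\qquad
 \beta^p=\frac{\Gamma(r+p)}{\Gamma(r)}.
\]
The initial graph consists of vertices $1$ and $2$ with $m$ edges between
them. Vertices $3,4,\ldots$ arrive in turn. Each sends $m$ edges, one at a
time, to earlier vertices, and only then can receive edges itself.

We index the process by the number $j\ge0$ of edges added to the initial
graph. Let $J_j$ be the target of the $j$th added edge, let
$\F_j=\sigma(J_1,\ldots,J_j)$, and set $d_v(j)=m+\#\{i\le j:J_i=v\}$.
After $j$ edges the possible targets are the first
$\nu_j=2+\lfloor j/m\rfloor$ vertices. They have degrees $d_v(j)$, and
\begin{equation}\label{eq:attachment}
 \PP(J_{j+1}=v\mid\F_j)=\frac{d_v(j)+\delta}{w_j}\quad(v\le\nu_j),
 \qquad w_j=r\nu_j+j.
\end{equation}
The total weight $w_j$ is nonrandom and satisfies $pj<w_j\le pj+2r$. The
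graph with $n$ vertices is complete after $j_n=m(n-2)$ edges, and its
degrees are $D_v(n)=d_v(j_n)$, $v\le n$. With these arranged as
$D_{(1)}(n)\ge\cdots\ge D_{(n)}(n)$, the Hill estimator is
\[
 \widehat\alpha_n(k)=\frac1k\sum_{i=1}^k
 \log\frac{D_{(i)}(n)}{D_{(k+1)}(n)},\qquad 1\le k<n.
\]

\subsection{The central limit theorem}
With $\Gamma(r,x)=\int_x^\infty y^{r-1}e^{-y}\dd y$, set
\[
 \Lambda=\frac1{p\,\Gamma(r)\Gamma(r+p)}
 \int_0^\infty x^{p-1}\Gamma(r,x)^2\dd x,\qquad
 V_m(\delta)=\alpha^2-(1+1/m)\Lambda.
\]

\begin{theorem}[\citealp{wang2026a}]\label{thm:clt}
Fix $m\ge1$ and $\delta>-m$. Suppose that the deterministic integers
$1\le k_n<n$ satisfy
\begin{equation}\label{eq:rate}
 k_n\to\infty,\qquad \sqrt{k_n}\,(k_n/n)^\alpha\to0.
\end{equation}
Then $\sqrt{k_n}\{\widehat\alpha_n(k_n)-\alpha\}\convd N(0,V_m(\delta))$.
\end{theorem}

\begin{corollary}[\citealp{wang2026a}]\label{cor:variance}
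The limiting variance satisfies $0<V_m(\delta)<\alpha^2$.
\end{corollary}

\section{Proof of the central limit theorem}\label{sec:proof}
Assume~\eqref{eq:rate}, and put $k=k_n$ and $a=\beta(n/k)^\alpha$. Thus
$\sqrt k/a\to0$, and we take $n$ so large that $a>3m$. Constants $C$ depend
only on $m$ and $\delta$. The total variation of a function $f$ is denoted
by $\|f\|$. If $f$ vanishes somewhere, then $\sup|f|\le\|f\|$ and
$\|f^2\|\le2\|f\|^2$.

Let $X$ be the pure-birth process that starts at $m$ and leaves $d$ at rate
$d+\delta$, with $X(s)=m$ for $s<0$. By Lemma~\ref{lem:birth},
$e^{-s}X(s)$ converges almost surely to a Gamma variable $G$ of shape $r$,
so that $\E G^p=\beta^p$. Let $A$ be an independent exponential variable of
rate $p$, and put $D=X(A)$. Lack of memory gives
\begin{equation}\label{eq:q}
 q_d:=\PP(D\ge d)=\prod_{i=m}^{d-1}\frac{i+\delta}{i+\delta+p}
 =\beta^p\frac{\Gamma(d+\delta)}{\Gamma(d+\delta+p)},\qquad d\ge m.
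\end{equation}
By Stirling's formula $q_d=\beta^pd^{-p}\{1+O(1/d)\}$, and therefore
\begin{equation}\label{eq:tail}
 n\PP(D>ae^y)=ke^{-py}\{1+o(k^{-1/2})\}
 \quad\text{uniformly in }y\ge-1.
\end{equation}

For a function $f$ on $\{m,m+1,\ldots\}$ with $f(m)=0$, write
$H_j(f)=\sum_vf(d_v(j))$. The linearized Hill statistic is
$S_n=k^{-1/2}H_{j_n}(h_n)$, where
\[
 f_y(d)=\one\{d>ae^y\},\qquad
 \ell(d)=\int_0^{\log k}f_y(d)\dd y,\qquad h_n=\ell-\alpha f_0.
\]
Thus $\ell(d)$ is the positive part of $\log(d/a)$, capped at $\log k$, and
$\|h_n\|=O(\log k)$. Integrating~\eqref{eq:tail} against $\dd y$ and
$2y\dd y$ gives $n\E\ell(D)=\alpha k+o(\sqrt k)$ and
$n\E\ell(D)^2\sim2\alpha^2k$. Since
$h_n^2=\ell^2-2\alpha\ell+\alpha^2f_0$, it follows that
\begin{equation}\label{eq:h-moments}
 n\E h_n(D)=o(\sqrt k),\qquad n\E h_n(D)^2\sim\alpha^2k.
\end{equation}

\subsection{Two moment bounds}
Let $\mu_j(d)$ be the expected number of vertices $v\le\nu_j$ with
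$d_v(j)\ge d$.

\begin{lemma}\label{lem:mean}
For $j\ge0$ and $d\ge m$, we have $|\mu_j(d)-jq_d/m|\le C$ and
$\mu_j(d)\le C(j+1)q_d$. Consequently, if $f(m)=0$ and $\|f\|<\infty$,
\begin{equation}\label{eq:mean}
 |\E H_j(f)-(j/m)\E f(D)|\le C\|f\|.
\end{equation}
\end{lemma}

\begin{proof}
For $d>m$, the attachment rule gives
\begin{equation}\label{eq:recursion}
 \mu_{j+1}(d)=\mu_j(d)+\frac{d-1+\delta}{w_j}\{\mu_j(d-1)-\mu_j(d)\}.
\end{equation}
By~\eqref{eq:q}, $(d-1+\delta)(q_{d-1}-q_d)=pq_d$. Hence $c_jq_d$ solves the
same recursion if $c_{j+1}=(1+p/w_j)c_j$. As
$1+p/w_j=(1+1/j)\{1+O(j^{-2})\}$, we can choose $c_0>0$ so that
$c_j=j/m+O(1)$. We claim that
\[
 |\mu_j(d)-c_jq_d|\le C,\qquad \mu_j(d)\le Cc_jq_d.
\]
Both bounds hold for $d=m$, where $\mu_j(m)=\nu_j$ and $q_m=1$. They also
hold for $d>m+j$, where $\mu_j(d)=0$ and $c_jq_d=O((j+1)^{1-p})$. These
cases cover $j=0$. In passing from $j$ to $j+1$, only $m<d\le m+j+1$
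remains. There $0<d-1+\delta\le r+j\le w_j$, so~\eqref{eq:recursion} is a
convex combination and preserves both bounds with the same $C$. This
proves the claim. Multiplying $\mu_j(d)-jq_d/m$ by $f(d)-f(d-1)$ and
summing over $d>m$ gives~\eqref{eq:mean}.
\end{proof}

The next bound is a version of Lemma~3.3 of \citet{wang2026a} for functions
of whole degree paths.

\begin{lemma}\label{lem:variance}
If $F_v$ is a function of $(d_v(0),\ldots,d_v(j))$ for each $v\le\nu_j$,
then $\Var\sum_vF_v\le2\sum_v\Var F_v$.
\end{lemma}

\begin{proof}
The probability $\rho_v=\PP(J_{i+1}=v\mid\F_i)$ depends on the past only
through $d_v(i)$. Hence $\E(F_v\mid\F_i)$ is a function of the path of
$d_v$ up to $i$. Its increment from $i$ to $i+1$ therefore has the form
$\xi_v(\one\{J_{i+1}=v\}-\rho_v)$ with $\F_i$-measurable $\xi_v$, and has
conditional variance $\rho_v(1-\rho_v)\xi_v^2$. The sum of these increments
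over $v$ has conditional variance
\[
 \frac12\sum_{u\ne v}\rho_u\rho_v(\xi_u-\xi_v)^2
 \le\sum_{u\ne v}\rho_u\rho_v(\xi_u^2+\xi_v^2)
 =2\sum_v\rho_v(1-\rho_v)\xi_v^2.
\]
Take expectations and sum over $i<j$.
\end{proof}

\subsection{The random threshold and a random number of edges}
These two bounds reduce the theorem to a statement about $S_n$. We locate
the threshold by the argument of \citet{ghosh1971} for sample quantiles.

\begin{lemma}\label{lem:threshold}
$\sqrt k\{\widehat\alpha_n(k)-\alpha\}=S_n+o_P(1)$.
\end{lemma}

\begin{proof}
Put $Q(y)=\#\{v\le n:D_v(n)>ae^y\}$ and
$\widehat y=\log\{D_{(k+1)}(n)/a\}$. Whether or not there are ties,
\begin{equation}\label{eq:hill-integral}
 \{\widehat y>y\}=\{Q(y)>k\},\qquad
 k\widehat\alpha_n(k)=\int_0^\infty Q(y)\dd y-\int_0^{\widehat y}Q(y)\dd y.
\end{equation}
By~\eqref{eq:tail} and~\eqref{eq:mean}, $\E Q(y)=ke^{-py}+o(\sqrt k)$
uniformly for $|y|\le1$. Lemma~\ref{lem:variance} gives
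$\Var Q(0)\le2\E Q(0)$ and $\Var\{Q(y)-Q(0)\}\le2|\E Q(y)-\E Q(0)|$. So
$U_n=\{Q(0)-k\}/\sqrt k$ is tight, and for each fixed $z\in\R$,
\begin{equation}\label{eq:local}
 Q(z/\sqrt k)=k+\sqrt k\{U_n-pz+o_P(1)\}.
\end{equation}
Fix $\varepsilon>0$. By~\eqref{eq:hill-integral} and~\eqref{eq:local}, with
probability tending to one, $z\le\alpha U_n-\varepsilon$ implies
$\sqrt k\,\widehat y>z$, and $z\ge\alpha U_n+\varepsilon$ implies
$\sqrt k\,\widehat y\le z$. Apply this to the finitely many multiples $z$
of $\varepsilon$ in a large interval. Since $U_n$ is tight, we obtain
$\sqrt k\,\widehat y=\alpha U_n+o_P(1)$.

Monotonicity and~\eqref{eq:local} now show that $Q(y)=k\{1+o_P(1)\}$
uniformly between $0$ and $\widehat y$. Hence
\[
 \int_0^{\widehat y}Q(y)\dd y=\alpha\{Q(0)-k\}+o_P(\sqrt k).
\]
Finally, Lemma~\ref{lem:mean} gives
$\E Q(\log k)\le Cn\PP(D>ak)=O(k^{1-p})\to0$. Thus
$\int_0^\infty Q(y)\dd y=H_{j_n}(\ell)$ with probability tending to one.
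Insert the two integrals in~\eqref{eq:hill-integral}.
\end{proof}

The same bounds allow a small independent change in the number of edges.

\begin{lemma}\label{lem:index}
Let $K_n$ be random nonnegative integers, independent of $(J_j)_{j\ge1}$,
with $K_n/(mn)\convp1$. Then $k^{-1/2}H_{K_n}(h_n)=S_n+o_P(1)$.
\end{lemma}

\begin{proof}
Fix $\varepsilon\in(0,1)$ and let $|j-j_n|\le\varepsilon n$. Each
$f\in\{\ell,f_0\}$ is nonnegative and nondecreasing, so
$\{f(d')-f(d)\}^2\le f(d')^2-f(d)^2$ for $d\le d'$. Since degrees never
decrease, Lemma~\ref{lem:variance} and~\eqref{eq:mean} give
\[
 \Var\{H_j(f)-H_{j_n}(f)\}\le2|\E H_j(f^2)-\E H_{j_n}(f^2)|
 \le C(\varepsilon k+\log^2k)
\]
for large $n$. Also $\E H_j(h_n)=o(\sqrt k)$ uniformly in these $j$,
by~\eqref{eq:h-moments} and~\eqref{eq:mean}. Thus
$\E\{k^{-1/2}H_j(h_n)-S_n\}^2\le C\varepsilon+o(1)$ uniformly. Condition on
$K_n$, apply Chebyshev's inequality, and use that $\varepsilon$ is
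arbitrary.
\end{proof}

\subsection{Continuous time and the ages of the vertices}
\label{sec:embedding}
We use the embedding of \citet{athreya2008}, with one jump for each edge.
Let $X_1,X_2,\ldots$ be independent copies of $X$. Set $T_1=T_2=0$. For
$v\ge3$, let $T_v$ be the first time $t$ at which the processes
$X_u(t-T_u)$, $u<v$, have together made $m(v-2)$ jumps. Let $K(t)$ count
the jumps of all the processes $X_v(\cdot-T_v)$ up to time $t$.

After $j$ jumps, $\nu_j$ processes are running and their total rate is
$w_j$. Given the past, the wait for the next jump is exponential with rate
$w_j$. It is independent of the label of the process that jumps, and this
label has law~\eqref{eq:attachment}. We may therefore take the successive
labels to be $J_1,J_2,\ldots$. Because $w_j$ is nonrandom, the joint law of
the waits and the labels factorizes. We obtain the following properties.
\begin{enumerate}
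\item[(a)] $X_v(t-T_v)=d_v(K(t))$ for all $v\ge1$ and $t\ge0$.
\item[(b)] $K$ is a nonexplosive pure-birth process with rates $w_j$,
independent of $(J_j)_{j\ge1}$.
\item[(c)] $T_v$ is a function of $X_1,\ldots,X_{v-1}$. It is also a
function of $K$, namely the hitting time of $m(v-2)$.
\end{enumerate}

We observe the system at a time $\tau$ that predicts $T_n$ from the first
few vertices. Define
\[
 L=2+\lceil k^{1/4}\rceil,\qquad b=m(L-2),\qquad
 \theta=\alpha\log(mn/b),\qquad \tau=T_L+\theta.
\]
The next lemma replaces the ages $\tau-T_v$ by an iid sample.

\begin{lemma}\label{lem:ages}
We have $K(\tau)/(mn)\convp1$. For each $n$, an extension of the
probability space carries iid copies $A_1,A_2,\ldots$ of $A$ and an integer
$N_n$ independent of them, such that $N_n/(mn)\convp1$ and
\begin{equation}\label{eq:ages}
 \sum_{v>L}g_n(\tau-T_v)=\frac1m\sum_{i=1}^{N_n}g_n(A_i)+O_P(L\|g_n\|)
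\end{equation}
for all deterministic $g_n:\R\to\R$ of finite variation that vanish on
$(-\infty,0]$.
\end{lemma}

\begin{proof}
The holding times of $K$ after $T_L$ are independent exponentials with
rates $w_j$, $j\ge b$. We compare them with exponentials of rates $pj$. With
$x=w_j/(pj)=1+O(1/j)$, the relative entropy of rate $pj$ with respect to
rate $w_j$ is $x-1-\log x=O(j^{-2})$. The sum over $j\ge b$ is $O(1/b)$ and
tends to zero. By Pinsker's inequality and Lemma~\ref{lem:birth}, there is
a coupling under which, with probability tending to one,
\begin{equation}\label{eq:yule}
 K(T_L+t)=b+\Pi\{G_b(e^{pt}-1)\}\quad\text{for all }t\ge0.
\end{equation}
Here $\Pi$ is a unit Poisson process and $G_b$ is an independent Gamma
variable of shape $b$.

Map each jump time $t\le\theta$ of the right side to its age $s=\theta-t$.
Given $G_b$, these ages form a Poisson process on $[0,\theta]$ with
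intensity $(mnG_b/b)\,pe^{-ps}$. Extend it to $[0,\infty)$ with the same
formula. The expected number of added points is $\E G_b=b=O(L)$. Listed in
random order, the points of the extended process are $N_n$ iid copies of
$A$, where $N_n$ is conditionally Poisson with mean $mnG_b/b$. Since
$G_b/b\convp1$, we have $N_n/(mn)\convp1$. Moreover, $K(\tau)=N_n+O_P(L)$
by~\eqref{eq:yule}, which gives the first assertion.

For $v>L$, the interval $(T_{v-1},T_v]$ contains exactly $m$ jump times $t$
of $K$. The average of $g_n(\tau-t)$ over them differs from
$g_n(\tau-T_v)$ by at most the variation of $g_n$ on
$[\tau-T_v,\tau-T_{v-1}]$. These errors sum to at most $\|g_n\|$. Jumps
after $\tau$ contribute nothing, and the added points contribute
$O_P(L\|g_n\|)$. This proves~\eqref{eq:ages}.
\end{proof}

\subsection{Evaluation of the variances}
A vertex of age $s$ contributes a term with mean and variance
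\[
 \psi_n(s)=\E h_n(X(s)),\qquad \chi_n(s)=\Var h_n(X(s)).
\]
Both functions vanish for $s\le0$. Since the paths of $X$ are monotone,
$\|\psi_n\|\le\|h_n\|=O(\log k)$ and
$\|\chi_n\|\le\|h_n^2\|+\|\psi_n^2\|=O(\log^2k)$.

\begin{lemma}\label{lem:constants}
$(n/k)\E\psi_n(A)^2\to\Lambda$ and $(n/k)\E\chi_n(A)\to\alpha^2-\Lambda$.
\end{lemma}

\begin{proof}
For $u>0$, put $s_n(u)=\alpha\log\{n/(ku)\}$ and $Z_n(u)=h_n(X(s_n(u)))$.
The substitution $s=s_n(u)$ gives
\[
 \frac nk\E\psi_n(A)^2=\int_0^\infty\{\E Z_n(u)\}^2\dd u,\qquad
 \frac nk\E h_n(D)^2=\int_0^\infty\E Z_n(u)^2\dd u.
\]
Let $Y=(G/\beta)^p$, so that $\E Y=1$. Almost surely
$X(s_n(u))/a\to(Y/u)^\alpha$. Hence, almost everywhere for
$\dd u\otimes\PP$,
\[
 Z_n(u)\to Z(u)=\alpha\{\log(Y/u)-1\}\one\{u<Y\}.
\]
For $0<y\le y'$, setting $u=ye^{-z}$ shows that
\begin{equation}\label{eq:integral}
 \int_0^y\Bigl(\log\frac yu-1\Bigr)\Bigl(\log\frac{y'}u-1\Bigr)\dd u
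 =y\int_0^\infty(z-1)\Bigl(z-1+\log\frac{y'}y\Bigr)e^{-z}\dd z=y.
\end{equation}
In particular $\int\E Z(u)^2\dd u=\alpha^2$, which is the limit of
$\int\E Z_n(u)^2\dd u$ by~\eqref{eq:h-moments}. The Riesz--Scheff\'e lemma
gives $Z_n\to Z$ in $L^2(\dd u\otimes\PP)$, and so $\E Z_n\to\E Z$ in
$L^2(\dd u)$. If $Y'$ is an independent copy of $Y$, then Fubini's theorem
and~\eqref{eq:integral} give
\begin{equation}\label{eq:lambda}
 \int_0^\infty\{\E Z(u)\}^2\dd u=\alpha^2\E(Y\wedge Y')
 =\frac{\alpha^2}{\beta^p}\int_0^\infty px^{p-1}\PP(G>x)^2\dd x=\Lambda.
\end{equation}
This is the first limit. The second follows from
$\E\chi_n(A)=\E h_n(D)^2-\E\psi_n(A)^2$.
\end{proof}

\subsection{Two normal limits and their quotient}
The variables in~\eqref{eq:key} are
\[
 B_n=\frac1{\sqrt k}\sum_{v>L}\psi_n(\tau-T_v),\qquad
 M_n=\frac1{\sqrt k}\sum_{v>L}
 \bigl\{h_n(X_v(\tau-T_v))-\psi_n(\tau-T_v)\bigr\}.
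\]
Only the finitely many vertices with $T_v<\tau$ contribute.

\begin{proposition}\label{prop:limits}
$B_n\convd N(0,\Lambda/m)$ and $M_n\convd N(0,\alpha^2-\Lambda)$.
\end{proposition}

\begin{proof}
Since $L\log^2k=o(\sqrt k)$, Lemma~\ref{lem:ages} gives
\begin{equation}\label{eq:iid}
 B_n=\sum_{i=1}^{N_n}\frac{\psi_n(A_i)}{m\sqrt k}+o_P(1),\qquad
 \frac1k\sum_{v>L}\chi_n(\tau-T_v)
 =\sum_{i=1}^{N_n}\frac{\chi_n(A_i)}{mk}+o_P(1).
\end{equation}
By conditioning on $N_n$, it suffices to find the limits of the two iid
sums for deterministic $N_n\sim mn$. The first has mean $o(1)$
by~\eqref{eq:h-moments}, because $\E\psi_n(A)=\E h_n(D)$. Its variance tends
to $\Lambda/m$ by Lemma~\ref{lem:constants}, and its terms are uniformly
$O(k^{-1/2}\log k)$. Lindeberg's theorem gives the limit of $B_n$. The
second sum has mean tending to $\alpha^2-\Lambda$. Its terms are
nonnegative and $O(k^{-1}\log^2k)$, so its variance is $O(k^{-1}\log^2k)$,
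and it converges in probability to $\alpha^2-\Lambda$.

For $v>L$, property~(c) shows that $\tau-T_v$ is a function of
$X_1,\ldots,X_{v-1}$, of which $X_v$ is independent. The terms of $M_n$ are
therefore martingale differences for the filtration
$\sigma(X_1,\ldots,X_v)$. They are uniformly $O(k^{-1/2}\log k)$, and their
conditional variances $\chi_n(\tau-T_v)/k$ add up to the second expression
in~\eqref{eq:iid}. The sums may be stopped at $v=2n$, since
$\PP(T_{2n}>\tau)\to1$ by Lemma~\ref{lem:ages}. The martingale central
limit theorem gives the limit of $M_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
By~(c), both $K(\tau)$ and $B_n$ are functions of $K$. By~(b), they are
independent of $(J_j)_{j\ge1}$, and hence of $S_n$. Property~(a) and
Lemmas~\ref{lem:index} and~\ref{lem:ages} give
\[
 M_n+B_n=k^{-1/2}H_{K(\tau)}(h_n)+O(k^{-1/2}L\log k)=S_n+o_P(1).
\]
This proves~\eqref{eq:key}. Consequently, for every $t\in\R$,
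\[
 \E e^{\mathrm itS_n}\;\E e^{-\mathrm itB_n}=\E e^{\mathrm itM_n}+o(1).
\]
By Proposition~\ref{prop:limits},
\[
 \E e^{\mathrm itS_n}\longrightarrow
 \frac{\exp\{-t^2(\alpha^2-\Lambda)/2\}}{\exp\{-t^2\Lambda/(2m)\}}
 =\exp\{-t^2V_m(\delta)/2\}.
\]
L\'evy's continuity theorem and Lemma~\ref{lem:threshold} complete the
proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:variance}]
We follow \citet{wang2026a}. Let $G'$ be an independent copy of $G$. Almost
surely $(G\wedge G')^p<G^{p-1}G'$, so~\eqref{eq:lambda} yields
\[
 0<\frac{\Lambda}{\alpha^2}<\frac{\E G^{p-1}\,\E G}{\E G^p}
 =\frac r{r+p-1}=\frac m{m+1}.\qedhere
\]
\end{proof}

\section{Discussion}\label{sec:discussion}
In \citet{wang2026a}, the two variance reductions $\Lambda$ and $\Lambda/m$
arise from different integrals, and their ratio appears only after both
are evaluated. Here they come from the single quantity $\E\psi_n(A)^2$.
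Centering each vertex at its mean given its age removes $\Lambda$ from the
iid variance $\alpha^2$. The remainder still contains the noise of the jump
times, which does not belong to the graph. There are about $mn$ jump times,
each with weight $1/m$, so that noise has variance $\Lambda/m$.

The rate in~\eqref{eq:rate} supplies the error term in~\eqref{eq:tail}.
Every other error is controlled by $k\to\infty$ and $k/n\to0$, so $k_n$ may
grow arbitrarily slowly. No step distinguishes $\alpha<1/2$ from
$\alpha\ge1/2$.

The method relies on the total weight $w_j$ being nonrandom. This makes
each degree a Markov chain in Lemma~\ref{lem:variance} and makes the jump
times independent of the graph in Section~\ref{sec:embedding}. Both
properties fail for general nonlinear attachment weights. We also do not
treat the larger and data-dependent ranks studied by \citet{wang2026b}.

\appendix
\section{Pure-birth processes and classical limit theorems}\label{sec:tools}
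The following mixed Poisson representation is classical
\citep{kendall1966}. We include the argument because the shape parameter
need not be an integer.

\begin{lemma}\label{lem:birth}
Let $b,\lambda>0$, let $\Pi$ be a unit Poisson process, and let $G_b$ be an
independent Gamma variable of shape $b$ and scale one. Then
$\Pi\{G_b(e^{\lambda t}-1)\}$, $t\ge0$, is a pure-birth process that starts
at $0$ and leaves $i$ at rate $\lambda(b+i)$. Multiplied by
$e^{-\lambda t}$, it converges almost surely to $G_b$.
\end{lemma}

\begin{proof}
Given a path of $\Pi(G_b\,\cdot)$ with $i$ jumps on $[0,u]$, the density of
$G_b$ is proportional to $x^{b+i-1}e^{-(1+u)x}$. The jump intensity at $u$
is the mean of this density, $(b+i)/(1+u)$. The time change
$u=e^{\lambda t}-1$ turns it into $\lambda(b+i)$. The limit follows from
the strong law for $\Pi$.
\end{proof}

We also use three textbook results, in the following forms.
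\begin{enumerate}
\item \emph{Martingale central limit theorem}
\citep[Corollary~3.1 and the remarks after it]{hall1980}. Suppose that the
entries in row $n$ of a martingale difference array are bounded in absolute
value by constants $\varepsilon_n\to0$, and that the sum of their
conditional variances converges in probability to a constant $\sigma^2$.
Then the row sums converge in law to $N(0,\sigma^2)$.
\item \emph{Pinsker's inequality.} Two laws with relative entropy $\kappa$
can be coupled to agree with probability at least $1-\sqrt{\kappa/2}$. For
countable product laws, $\kappa$ is the sum of the relative entropies of
the factors.
\item \emph{Riesz--Scheff\'e lemma.} If $Z_n\to Z$ almost everywhere on a
measure space and $\int Z_n^2\to\int Z^2<\infty$, then $Z_n\to Z$ in $L^2$.
\end{enumerate}

\begin{thebibliography}{99}
\setlength{\itemsep}{1pt}

\bibitem[Athreya et~al.(2008)]{athreya2008}
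Athreya, K.~B., Ghosh, A.~P. and Sethuraman, S. (2008).
Growth of preferential attachment random graphs via continuous-time
branching processes.
\emph{Proc. Indian Acad. Sci. Math. Sci.} 118, 473--494.

\bibitem[Athreya and Karlin(1968)]{athreya1968}
Athreya, K.~B. and Karlin, S. (1968).
Embedding of urn schemes into continuous time Markov branching processes
and related limit theorems.
\emph{Ann. Math. Statist.} 39, 1801--1817.

\bibitem[Chauvin et~al.(2011)]{chauvin2011}
Chauvin, B., Pouyanne, N. and Sahnoun, R. (2011).
Limit distributions for large P\'olya urns.
\emph{Ann. Appl. Probab.} 21, 1--32.

\bibitem[Ghosh(1971)]{ghosh1971}
Ghosh, J.~K. (1971).
A new proof of the Bahadur representation of quantiles and an application.
\emph{Ann. Math. Statist.} 42, 1957--1961.

\bibitem[Hall and Heyde(1980)]{hall1980}
Hall, P. and Heyde, C.~C. (1980).
\emph{Martingale Limit Theory and Its Application}. Academic Press.

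\bibitem[Hill(1975)]{hill1975}
Hill, B.~M. (1975).
A simple general approach to inference about the tail of a distribution.
\emph{Ann. Statist.} 3, 1163--1174.

\bibitem[van~der Hofstad(2017)]{hofstad2017}
van~der Hofstad, R. (2017).
\emph{Random Graphs and Complex Networks}, Volume~1.
Cambridge University Press.

\bibitem[Iksanov et~al.(2024)]{iksanov2024}
Iksanov, A., Kolesko, K. and Meiners, M. (2024).
Asymptotic fluctuations in supercritical Crump--Mode--Jagers processes.
\emph{Ann. Probab.} 52. arXiv:2109.00867.

\bibitem[Janson(2018)]{janson2018}
Janson, S. (2018).
Asymptotics of fluctuations in Crump--Mode--Jagers processes: the lattice
case. \emph{Adv. in Appl. Probab.} 50(A). arXiv:1712.02648.

\bibitem[Kendall(1966)]{kendall1966}
Kendall, D.~G. (1966).
Branching processes since 1873.
\emph{J. London Math. Soc.} 41, 385--406.

\bibitem[Kesten and Lee(1996)]{kesten1996}
Kesten, H. and Lee, S. (1996).
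The central limit theorem for weighted minimal spanning trees on random
points. \emph{Ann. Appl. Probab.} 6, 495--527.

\bibitem[Nerman(1981)]{nerman1981}
Nerman, O. (1981).
On the convergence of supercritical general (C-M-J) branching processes.
\emph{Z. Wahrsch. Verw. Gebiete} 57, 365--395.

\bibitem[Penrose and Yukich(2001)]{penrose2001}
Penrose, M.~D. and Yukich, J.~E. (2001).
Central limit theorems for some graphs in computational geometry.
\emph{Ann. Appl. Probab.} 11, 1005--1041.

\bibitem[Wang(2026a)]{wang2026a}
Wang, T. (2026a).
Asymptotic normality of the Hill estimator in linear preferential
attachment. arXiv preprint, October 2026.

\bibitem[Wang(2026b)]{wang2026b}
Wang, T. (2026b).
Automatic threshold selection leaves finite-degree bias in network
power-law fits. arXiv:2611.16817.

\bibitem[Wang and Resnick(2019)]{wang2019}
Wang, T. and Resnick, S.~I. (2019).
Consistency of Hill estimators in a linear preferential attachment model.
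\emph{Extremes} 22, 1--28.

\end{thebibliography}
\end{document}
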